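\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Win}[1]{W^{\rm in}_{#1}}
\newcommand{\Wout}[1]{W^{\rm out}_{#1}}
\newcommand{\din}[1]{d^{\rm in}_{#1}}
\newcommand{\dout}[1]{d^{\rm out}_{#1}}
\newcommand{\dsum}{d_{\rm sum}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Multi-Way Information Exchange Over the Fully-Connected Y Channel with Any Number of Relay Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the fully-connected Y channel, where $K$ half-duplex single-antenna users without transmit channel knowledge exchange unicast messages over direct links and through a half-duplex relay with $N$ antennas. Lee and Heath showed that the sum degrees of freedom (sum-DoF) equals $K/2$ when $N\ge K-1$. For every $N\le K-1$, we show that it lies between $\frac{KN}{K+N-1}$ and $\frac{K(N+1)}{K+N}$. These bounds differ by less than one, and the lower one is exact if the relay must decode the messages. We also prove that $N\ge K-1$ is necessary for $K/2$. For fixed $N$ and growing $K$, the sum-DoF tends to $N+1$, whereas earlier schemes reach about $N/2$, and for $N\ge2$ its distance from the limit is of exact order $K^{-1/2}$. The schemes need no data sharing among the relay antennas, so $K-1$ single-antenna relays suffice for $K/2$.
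\end{abstract}

\section{Introduction}

In a multi-way relay network, every user both sends and requests data, and it can use its own messages as side-information. The basic model with unicast messages is the Y channel \cite{LLC}, in which the users hear only the relay. Its degrees of freedom (DoF) are known for small and for large relay arrays \cite{LiuTao}; see \cite{survey} for a survey. Lee and Heath \cite{LH13} added direct links between the users. They proved that this \textit{fully-connected Y channel} has sum-DoF $K/2$ if the relay has $N\ge K-1$ antennas, even though all nodes are half-duplex and the users have no channel state information at the transmitter (CSIT).

Much less is known for smaller relays. Relay-aided interference alignment \cite{TY}, \cite{FOS} attains the $\frac{M_1M_2}{M_1+M_2-1}$ DoF of the $M_1\times M_2$ X network without CSIT at the sources, provided that the squared antenna numbers of the relays add up to at least $(M_1-1)(M_2-1)$. With one $N$-antenna relay, this gives at most $\frac{(N+1)^2}{2N+1}$. Space-time physical-layer network coding \cite{LH15} extends this approach to multi-way traffic. It also yields about $N/2$, and its sufficient condition for $K/2$ calls for a number of single-antenna relays that is quadratic in $K$. The upper bound $K/2$ of \cite{LH13} does not depend on $N$. To our knowledge, it was open whether $K-1$ antennas are needed for $K/2$, and what a smaller relay can provide.

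In this paper, we treat every pair $(K,N)$. The contributions are as follows.
\begin{itemize}
\item \textbf{Any number of antennas}: For $N\le K-1$, the sum-DoF is between $\frac{KN}{K+N-1}$ and $\frac{K(N+1)}{K+N}$. The first value is exact for a relay that decodes all messages, as the relay of \cite{LH13} does (Theorem \ref{thm:main}).
\item \textbf{The threshold}: The sum-DoF equals $K/2$ if and only if $N\ge K-1$ (Theorem \ref{thm:thr}).
\item \textbf{Many users}: For fixed $N$, the sum-DoF tends to $N+1$ as $K\to\infty$. For $N\ge2$, the difference is $\Theta(K^{-1/2})$, so no rational function of $K$ gives the sum-DoF (Theorem \ref{thm:large}).
\item \textbf{Distributed relays}: The same bounds hold for $N$ single-antenna relays with a common schedule (Corollary \ref{cor:dist}).
\end{itemize}
For example, with $K=100$ and $N=10$, the X network schemes give $121/21\approx5.8$ and the bound of \cite{LH13} is $50$. Theorem \ref{thm:main} places the sum-DoF between $9.17$ and $10$. We do not determine the exact sum-DoF for $N\le K-2$ when the relay is not required to decode.

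The gain comes from overhearing. Each slot in which the relay listens leaves one equation with every user. Using polynomial interpolation, the relay transforms its observations so that all these equations match the current downlink channel. One relay transmission then serves all $K$ users, however small $N$ is.

Section II describes the model and Section III gives a motivating example. Section IV proves the general bounds and the threshold. Section V treats networks with many users, Section VI treats distributed relays, and Section VII concludes. Throughout, ${\bf X}^T$ is the transpose of ${\bf X}$, and $\lfloor\cdot\rfloor$ rounds down the real and imaginary parts of each entry.

\section{System Model}

There are $K\ge2$ single-antenna users and a relay with $N\ge1$ antennas. User $i$ has a message $W_{m,i}$ of rate $R_{m,i}$ for each user $m\ne i$. The messages are independent and uniform. A schedule, fixed in advance, specifies for each slot $t=1,\dots,n$ the set $\cS_t$ of transmitting users and whether the relay transmits. All other nodes listen. A listening user $m$ and a listening relay receive
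\begin{align}
y_m[t]&=\sum_{i\in\cS_t}h_{m,i}[t]x_i[t]+{\bf h}_{m,\rm R}^T[t]{\bf x}_{\rm R}[t]+z_m[t],\\
{\bf y}_{\rm R}[t]&=\sum_{i\in\cS_t}{\bf h}_{{\rm R},i}[t]x_i[t]+{\bf z}_{\rm R}[t].
\end{align}
The input of a listening node is zero. The noise samples are independent $\mathcal{CN}(0,1)$, and every node has average power at most $P$. The channel coefficients are independent and identically distributed (i.i.d.) over links and time. They have a bounded density, and their moduli lie between two positive constants.

As in \cite{LH13} and \cite{LH15}, the input of a user is a function of its own messages only. The input of the relay is any function of its past observations and of all channel coefficients up to the current slot. As in \cite{FOS}, the decoders know all channel coefficients. Each user decodes from its received signal and its own messages. With $C_{\rm sum}(P)$ the supremum of the achievable sum-rates, the sum-DoF is
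\begin{equation}
\dsum=\dsum(K,N)=\limsup_{P\to\infty}\frac{C_{\rm sum}(P)}{\log P}.
\end{equation}

\section{Motivating Example}

This section explains informally why $N=2$ antennas give $\frac{2K}{K+1}$ DoF for every $K\ge3$. Noise is ignored.

\subsection{Two-Phase Transmission over a Matched Channel}
In slot $j=1,\dots,K$, two users other than $j$ each send a symbol meant for user $j$. The relay observes an invertible function ${\bf y}_j\in\mathbb{C}^2$ of the two symbols. Every user $m$ then knows one combination ${\bf c}_{m,j}^T{\bf y}_j$, which is either what it heard or what it sent. User $j$ needs one more equation in ${\bf y}_j$.

Suppose that the downlink in slot $K+1$ happened to satisfy ${\bf h}_{m,\rm R}={\bf c}_{m,j}$ for all $m\neq j$, with ${\bf h}_{m,\rm R}$ not parallel to ${\bf c}_{m,m}$. If the relay sends $\sum_j{\bf y}_j$, user $m$ receives
\begin{equation}
{\bf h}_{m,\rm R}^T{\bf y}_m+\sum_{j\ne m}{\bf c}_{m,j}^T{\bf y}_j .
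\end{equation}
It knows the last sum, so it obtains its missing equation. Hence $2K$ symbols are delivered in $K+1$ slots.

\subsection{Interpretation}
Such a match has probability zero, but the relay can manufacture it. After many repetitions of the first phase, the relay regards its observations for user $j$ as values of a polynomial whose arguments are the coefficient vectors ${\bf c}_{1,j},\dots,{\bf c}_{K,j}$. What user $m$ knows is then a list of values of a closely related polynomial. Both nodes can interpolate, and both can evaluate their polynomials at the current downlink channel.

\section{DoF of the Fully-Connected Y Channel with $N$ Relay Antennas}

The main results of this section are the following two theorems.

\begin{theorem}\label{thm:main}
For $1\le N\le K-1$,
\begin{equation}\label{eq:main}
\frac{KN}{K+N-1}\le\dsum\le\frac{K(N+1)}{K+N}.
\end{equation}
If the relay is also required to decode all messages, the sum-DoF equals $\frac{KN}{K+N-1}$.
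\end{theorem}

The two sides of (\ref{eq:main}) differ by $\frac{K(K-1)}{(K+N)(K+N-1)}<1$.

\begin{theorem}\label{thm:thr}
The sum-DoF equals $\frac K2$ if and only if $N\ge K-1$. If $N\le K-2$, then $\dsum\le\frac K2-\frac1{4K^2}$, even when the encoders of the users know all channel coefficients.
\end{theorem}

\subsection{Converse}

\subsubsection{Preliminaries}
Consider a sequence of reliable codes. Entropies and mutual informations are conditioned on all channel coefficients and divided by $n\log P$. The relations $\lesssim$ and $\simeq$ hold up to a term that vanishes as $n\to\infty$ and then $P\to\infty$.

Let $W$ be the set of all messages. Let $\Win m$ and $\Wout m$ be the messages to and from user $m$, let $F_m=(\Win m,\Wout m)$, and let $W_{-m}$ be all messages not sent by $m$. Put $d_{m,i}=H(W_{m,i})$, $\din m=H(\Win m)$, $\dout m=H(\Wout m)$ and $d=H(W)$.

User $m$ transmits in the slots $\cT_m$ and listens in $\cL_m$. The relay listens in $\cA$ and transmits in $\cB$. Let $\lambda(\cJ)=|\cJ|/n$, $\tau_m=\lambda(\cT_m)$, $\alpha=\lambda(\cA)$ and $\beta=1-\alpha$. The receive slack and transmit slack of user $m$ are
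\begin{equation}
\iota_m=1-\tau_m-\din m,\qquad \delta_m=\tau_m-\dout m .
\end{equation}

Let $Y_{\rm R}$ be the noisy observation of the relay. The following sequences are noiseless and rounded by $\lfloor\cdot\rfloor$:
\begin{itemize}
\item $X_i$ and $X_{\rm R}$ are the inputs of user $i$ and of the relay.
\item $V$ and $U_m$ are the signals received by the relay and by user $m$.
\item $D_m$ is the signal that user $m$ would receive if the relay were silent.
\item $G$ is the signal $\sum_{i\in\cS_t}g_i[t]x_i[t]$ of a virtual receiver that listens in all slots. Its coefficients $g_i[t]$ are further i.i.d.\ draws from the channel law.
\end{itemize}
A superscript $\cJ$ restricts a sequence to the slots in $\cJ$. We use three standard rules.

(R1) By the power constraint, a rounded signal with $k$ entries in each slot of $\cJ$ has entropy $\lesssim k\lambda(\cJ)$.

(R2) Suppose that, slot by slot, a signal is a known term plus a linear function of other signals, with coefficient matrices ${\bf C}$ such that $\mathbb{E}\log(2+\|{\bf C}\|)$ is bounded. Then its rounded version has entropy $\simeq0$ given the rounded versions of the others, because these locate it to within $O(1+\|{\bf C}\|)$. We say that they \textit{determine} it. Inverses of square channel submatrices qualify, since $\log|\det|$ is integrable when the density and the support are bounded.

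(R3) If $A$ and $B$ are functions of the messages and channels, then $H(A|B,Y_{\rm R})\simeq H(A|B,V)$. Indeed, $Y_{\rm R}-V$ has bounded variance per entry, so $H(V|Y_{\rm R})\simeq0$ and $I(W;Y_{\rm R}|V,B)\simeq0$.

\begin{lemma}\label{lem:basic}
For every user $m$, whether or not the users have CSIT,
\begin{align}
&H(\Win m|U_m,\Wout m)\simeq0,\qquad H(\Win m|V,D_m,\Wout m)\simeq0,\label{eq:dec}\\
&H(D_m|V,F_m)\lesssim H(U_m|F_m)\lesssim\iota_m,\label{eq:iota}\\
&H(\Wout m|X_m,W_{-m})\simeq0,\qquad H(X_m)\simeq\dout m .\label{eq:tx}
\end{align}
\end{lemma}
\textit{Proof:} See Appendix A.

In particular, $\iota_m\gtrsim0$ and $\delta_m\gtrsim0$. The total slack $\Gamma=\sum_m(\iota_m+\delta_m)=K-2d$ is therefore $\gtrsim0$, which recovers the bound $\dsum\le K/2$ of \cite{LH13}. The next lemma uses the absence of CSIT.

\begin{lemma}\label{lem:elim}
For every user $m$, $\;H(W|V,\Win m)\lesssim\tau_m+H(D_m|V,F_m)$.
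\end{lemma}
\textit{Proof:} See Appendix B.

\subsubsection{Converse of Theorem \ref{thm:main}}
In the slots of $\cA$ we have $U_m=D_m$. The pair $(\Win m,D_m)$ is independent of $\Wout m$, and $D_m$ is statistically equivalent to $G^{\cL_m}$. By (\ref{eq:dec}) and (R1),
\begin{equation}
\din m\lesssim I(\Win m;D_m^{\cA})+\beta\le I(\Win m;G^{\cA})+\beta\lesssim1-H(G^{\cA}|\Win m).
\end{equation}
Each relay antenna is statistically equivalent to $G^{\cA}$, so $H(V|\Win m)\lesssim N(1-\din m)$. Lemma \ref{lem:elim} and (\ref{eq:iota}) give $H(W|V,\Win m)\lesssim\tau_m+\iota_m=1-\din m$. Hence
\begin{equation}\label{eq:key}
d-\din m=H(V|\Win m)+H(W|V,\Win m)\lesssim(N+1)(1-\din m).
\end{equation}
Summing over $m$ yields $(K+N)d\lesssim K(N+1)$.

If the relay decodes all messages, then $H(W|V)\simeq0$ by Fano's inequality and (R3). The factor $N+1$ in (\ref{eq:key}) becomes $N$, and the sum over $m$ yields $(K+N-1)d\lesssim KN$.

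\subsubsection{Converse of Theorem \ref{thm:thr}}
Additional antennas cannot hurt, so let $N=K-2\geq1$. We do not use Lemma \ref{lem:elim}, so CSIT is allowed. Let $\lambda_0$ be the fraction of slots in which no user transmits, and $\lambda_K$ the fraction in which all users transmit. We show that a small slack forces $\lambda_0+\lambda_K$ to be large, and also forces both fractions to be small.

\textit{Step 1 (mixed slots).} This step is a half-duplex form of the X network bound in \cite{CJrelay}. Fix $m\ne i$ and let $\Omega=(W_{-i},W_{m,i})$, which contains $F_m$. Given $\Omega$, the sequences $U_m^{\cA}$ and $X_i^{\cA\cap\cL_m}$ determine each other. Given $\Omega$ and $Y_{\rm R}$, so do $U_m^{\cB}$ and $X_i^{\cB\cap\cL_m}$. Moreover, $X_i^{\cA}$ and $\Omega$ determine $V$. Thus (\ref{eq:iota}) and (R3) give
\begin{align}
\iota_m&\gtrsim H(U_m^{\cA}|\Omega)+H(U_m^{\cB}|U_m^{\cA},X_i^{\cA},Y_{\rm R},\Omega)\nonumber\\
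&\simeq H(X_i^{\cA\cap\cL_m}|\Omega)+H(X_i^{\cB\cap\cL_m}|X_i^{\cA},\Omega)\nonumber\\
&\gtrsim H(X_i|\Omega)-\lambda(\cT_i\cap\cT_m).
\end{align}
By (\ref{eq:tx}), $H(X_i|\Omega)\simeq\dout i-d_{m,i}$. Therefore $\lambda(\cT_i\cap\cL_m)\lesssim d_{m,i}+\delta_i+\iota_m$. We sum this over all ordered pairs. Slot $t$ is counted $|\cS_t|(K-|\cS_t|)$ times, so
\begin{equation}\label{eq:mixed}
(K-1)(1-\lambda_0-\lambda_K)\lesssim d+(K-1)\Gamma\lesssim\frac K2+(K-1)\Gamma .
\end{equation}

\textit{Step 2 (no user transmits).} Let $\cJ$ be the set of these slots and let $Z=X_{\rm R}^{\cJ}$. For an unordered pair $e$ of users, let $W_e$ be the two messages between them and $W_{\bar e}$ all other messages. The signals $U_m^{\cJ}$ of the $N$ users $m\notin e$ determine $Z$, and $W_{\bar e}$ contains $F_m$ for each of these users. Hence $H(Z|W_{\bar e})\lesssim\sum_{m\notin e}\iota_m$ by (\ref{eq:iota}). Since the messages are independent,
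\begin{equation}
H(Z)\le H(Z|W)+\sum_eI(W_e;Z|W_{\bar e})\le\sum_eH(Z|W_{\bar e})\lesssim\binom{K-1}{2}\sum_m\iota_m .
\end{equation}
As $Z$ determines $U_1^{\cJ}$, we also have $\din1\lesssim H(U_1)\lesssim1-\tau_1-\lambda_0+H(Z)$. Thus
\begin{equation}\label{eq:l0}
\lambda_0\lesssim\Big(\binom{K-1}{2}+1\Big)\sum_m\iota_m .
\end{equation}

\textit{Step 3 (all users transmit).} Now let $\cJ$ be the set of these slots. No user can hear the relay in $\cJ$, so we may assume that it listens. Let $\Xi=(X_k^{\cJ^c})_{k=1}^K$. The groups $\Wout1,\dots,\Wout K$ remain independent given $\Xi$. By (\ref{eq:tx}) and (R1),
\begin{equation}\label{eq:fresh}
H(X_k^{\cJ}|\Xi)\gtrsim\dout k-(\tau_k-\lambda_K)=\lambda_K-\delta_k .
\end{equation}
Fix $m\ne1$. The sequences in $\Xi$ determine $D_m$ and $V^{\cJ^c}$. Given $\Wout1$ and $\Wout m$, the sequence $V^{\cJ}$ determines $X_k^{\cJ}$ for the $N$ remaining users $k$. Using (\ref{eq:dec}) and then (\ref{eq:fresh}), we get
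\begin{align}
H(W_{m,1}|\Xi)&=H(W_{m,1}|\Xi,\Wout m)\lesssim I(\Wout1;V^{\cJ}|\Xi,\Wout m)\nonumber\\
&\lesssim N\lambda_K-\sum_{k\ne1,m}(\lambda_K-\delta_k)=\sum_{k\ne1,m}\delta_k .
\end{align}
Summing over $m$ gives $\lambda_K-\delta_1\lesssim H(\Wout1|\Xi)\lesssim(K-2)\sum_{k\ne1}\delta_k$. Thus
\begin{equation}\label{eq:lK}
\lambda_K\lesssim(K-2)\sum_k\delta_k .
\end{equation}

By (\ref{eq:l0}) and (\ref{eq:lK}), $\lambda_0+\lambda_K\lesssim(\binom{K-1}2+1)\Gamma$. Substituting in (\ref{eq:mixed}), we obtain
\begin{equation}
\Gamma\gtrsim\frac{K-2}{(K-1)\big((K-1)(K-2)+4\big)}\ge\frac1{2K^2}.
\end{equation}
Since $d=(K-\Gamma)/2$, the converse follows.

\subsection{Achievability}

The relay broadcast is described by the next lemma, which is used again in Section V. We ignore noise until the decoding step.

\begin{lemma}\label{lem:bc}
Let users $1,\dots,M$ be destinations, let $L,q\ge1$ be integers, and put $\nu=NL$ and $\kappa=\nu M$. Suppose that, for each destination $j$ and each $b=1,\dots,q^\kappa$, the relay holds ${\bf y}_{j,b}\in\mathbb{C}^\nu$ and every destination $m$ holds ${\bf c}_{m,j,b}^T{\bf y}_{j,b}$. Suppose that the points ${\bf c}_{j,b}=({\bf c}_{1,j,b},\dots,{\bf c}_{M,j,b})\in\mathbb{C}^\kappa$ are functions of past channel coefficients, are independent, and have densities. Then there is a linear relay transmission of
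\begin{equation}
(\nu-1)L(q+1)^\kappa+M^2\nu q^{\kappa-1}
\end{equation}
slots after which, almost surely, each destination $j$ recovers all ${\bf y}_{j,b}$ by linear operations.
\end{lemma}

\textit{Proof:} Write ${\bf c}=({\bf c}_1,\dots,{\bf c}_M)$ for $\kappa$ variables $c_{m,r}$, where $r=1,\dots,\nu$. Let $\mathcal{P}_q$ be the space of polynomials of degree less than $q$ in each variable. Evaluation at $q^\kappa$ independent points with densities is almost surely a bijection $\mathcal{P}_q\to\mathbb{C}^{q^\kappa}$. Indeed, its determinant is a polynomial in the points that does not vanish on a product grid. The relay can therefore compute ${\bf p}_j=(p_{j,1},\dots,p_{j,\nu})\in\mathcal{P}_q^\nu$ with ${\bf p}_j({\bf c}_{j,b})={\bf y}_{j,b}$ for all $b$. Define
\begin{equation}
\psi_{m,j}({\bf c})={\bf c}_m^T{\bf p}_j({\bf c}).
\end{equation}
Destination $m$ holds the values of $\psi_{m,j}$ at the points ${\bf c}_{j,b}$.

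The monomials of $\psi_{m,j}$ outside $\mathcal{P}_q$ have degree $q$ in one variable $c_{m,r}$. Their coefficients are the $q^{\kappa-1}$ coefficients of $p_{j,r}$ of degree $q-1$ in $c_{m,r}$. The relay sends these numbers for all $(m,j,r)$, one per slot from a single antenna, in $M^2\nu q^{\kappa-1}$ slots. Destination $m$ subtracts the corresponding monomials and interpolates. It now knows the polynomials $\psi_{m,1},\dots,\psi_{m,M}$.

Let ${\bf e}_{j,r}\in\mathbb{C}^\kappa$ be the unit vector of the variable $c_{j,r}$. For $r=1,\dots,\nu-1$, the relay forms
\begin{equation}
{\bf f}_r({\bf c})=\sum_{j=1}^M{\bf p}_j({\bf c}+{\bf e}_{j,r})\in\mathcal{P}_q^\nu .
\end{equation}
Split each vector of length $\nu$ into $L$ blocks of length $N$, marked by a superscript $(l)$. The relay spends $(q+1)^\kappa$ slots on each pair $(r,l)$. In such a slot $t$, it takes a point ${\bf c}$ with ${\bf c}_m^{(l)}={\bf h}_{m,\rm R}[t]$ for all $m$, and it sends ${\bf f}_r^{(l)}({\bf c})$. The other coordinates of ${\bf c}$ are independent Gaussian numbers known to all nodes; by Fubini's theorem they can be fixed in advance.

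Destination $m$ receives $(q+1)^\kappa$ values of $({\bf c}_m^{(l)})^T{\bf f}_r^{(l)}({\bf c})\in\mathcal{P}_{q+1}$, so it learns this polynomial. Summing over $l$, it learns
\begin{equation}\label{eq:shift}
{\bf c}_m^T{\bf f}_r({\bf c})=\sum_{j=1}^M\psi_{m,j}({\bf c}+{\bf e}_{j,r})-p_{m,r}({\bf c}+{\bf e}_{m,r}).
\end{equation}
The identity holds because the shift by ${\bf e}_{j,r}$ changes ${\bf c}_m$ only when $j=m$. Destination $m$ knows the sum on the right, so it obtains $p_{m,r}$ for every $r<\nu$. Finally, $c_{m,\nu}p_{m,\nu}=\psi_{m,m}-\sum_{r<\nu}c_{m,r}p_{m,r}$ gives $p_{m,\nu}$. Evaluating ${\bf p}_m$ at ${\bf c}_{m,b}$ completes the proof.

\subsubsection{Phase One (Multiple Access)}
Let $N\le K-1$, $M=K$ and $L=1$. For each user $j$, fix $N$ other users. In each of $q^\kappa$ slots assigned to $j$, these users send a vector ${\bf s}\in\mathbb{C}^N$ of new symbols meant for $j$. The relay receives ${\bf y}={\bf H}{\bf s}$, where ${\bf H}$ is almost surely invertible.

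The $N$ senders know the entries of ${\bf s}={\bf H}^{-1}{\bf y}$. The $K-N$ listeners know the entries of ${\bf A}{\bf H}^{-1}{\bf y}$, where ${\bf A}$ is their channel matrix. The map $({\bf H},{\bf A})\mapsto({\bf H}^{-1},{\bf A}{\bf H}^{-1})$ is a diffeomorphism of $\{\det{\bf H}\ne0\}$. Hence the $K$ coefficient vectors have a joint density. Different slots are independent, so Lemma \ref{lem:bc} applies.

\subsubsection{Phase Two (Relay Broadcast)}
The relay uses Lemma \ref{lem:bc}, and user $j$ computes ${\bf s}={\bf H}^{-1}{\bf y}$ for each of its slots. The two phases form a frame that carries $KNq^\kappa$ symbols in $(K+N-1)q^\kappa+O(q^{\kappa-1})$ slots.

\subsubsection{Decoding with Noise}
Fix $q$ and $\epsilon>0$. In each slot of phase two, the relay applies to its stored observations a matrix that depends only on the channels up to that slot. Let it stay silent whenever the norm of this matrix exceeds a constant $B$. The power constraints then hold for large $P$ if the symbols have power $P/B'$, with a suitable constant $B'$.

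For large $B$, with probability at least $1-\epsilon$, the relay is never silenced during a frame and all linear decoders have norm at most $B$. In such a frame, each symbol is recovered up to additive Gaussian noise whose variance is bounded independently of $P$. The frames are i.i.d., and the decoders know which ones are good. Coding each symbol position across frames therefore gives rate $(1-\epsilon)\log P-O(1)$ per position and frame. The relay can decode at such a rate too, from ${\bf H}^{-1}{\bf y}$.

Letting $\epsilon\to0$ and $q\to\infty$ gives $\frac{KN}{K+N-1}$, which proves Theorem \ref{thm:main}. For $N=K-1$ this value is $K/2$, which completes Theorem \ref{thm:thr}.

\textit{Remark 1 (Origin of the ideas):} The first phase extends that of \cite{LH13}. Overheard equations are used as side-information in \cite{MAT}, \cite{TY} and \cite{LH15}. The matched slots of Section III are in the spirit of ergodic alignment \cite{Nazer} and its delayed-feedback version \cite{KC}. The monomial spaces come from \cite{CJ}, and re-evaluating a polynomial at new channel values at a relay comes from aligned network diagonalization \cite{SA}. What is added here is the application of these tools to the overheard equations of all users at once, through (\ref{eq:shift}).

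\textit{Remark 2 (Frame length):} The scheme is asymptotic and its frames are very long. For one relay with $N\ge K-1$, the scheme of \cite{LH13} needs only $2K-2$ slots.

\section{Fully-Connected Y Channel with Many Users}

It is natural to ask whether one side of (\ref{eq:main}) is always the exact sum-DoF. The next theorem shows that neither is.

\begin{theorem}\label{thm:large}
Let $M=K-N-1\ge1$. Then
\begin{equation}\label{eq:large}
\frac{\dsum-2}{\sqrt K}-\frac{5\dsum}{2K}\;\le\;N+1-\dsum\;\le\;2\sqrt{\frac{N(N+1)}M}+\frac{N^2-1}M .
\end{equation}
Consequently, for fixed $N$ and $K\to\infty$, we have $\dsum\to N+1$, and every limit point of $\sqrt K\,(N+1-\dsum)$ lies in $[\,N-1,\;2\sqrt{N(N+1)}\,]$.
\end{theorem}

\subsection{Converse}
We use the notation of Section IV-A and put $\Delta=N+1-d$, so that $\Delta\gtrsim0$. The left inequality of (\ref{eq:large}) is trivial for $d\le2$, so let $d>2$. The idea is as follows. If $\Delta$ is small, then each user knows little about the observation of the relay, and a short broadcast cannot serve all users.

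Let $E_m=(F_m,D_m)$ and $\sigma_m=I(E_m;Y_{\rm R})$. By (R1), $H(E_m)\lesssim\din m+\dout m+1-\tau_m$. By (R3) and Lemma \ref{lem:elim},
\begin{equation}
H(E_m|Y_{\rm R})\gtrsim H(\Win m|V)+H(D_m|V,F_m)\gtrsim H(W|V)-\tau_m\gtrsim d-N\alpha-\tau_m .
\end{equation}
Hence the average $\bar\sigma$ of the $\sigma_m$ satisfies
\begin{equation}\label{eq:sigma}
\bar\sigma\lesssim\Delta-N\beta+\frac{2d}K .
\end{equation}

We now use the copy technique of \cite{ZY}. Given $Y_{\rm R}$ and the channels, draw $E_1',\dots,E_K'$ independently of each other and of everything else, where $E_m'$ follows the conditional law of $E_m$. For a set $\cQ$ of users, let $\Theta=(E_j')_{j\in\cQ}$. Conditional independence gives
\begin{equation}\label{eq:theta}
I(W;\Theta)\le I(Y_{\rm R};\Theta)\le\sum_{j\in\cQ}\sigma_j .
\end{equation}

Let $m\notin\cQ$. Since $D_m$ and $X_{\rm R}$ determine $U_m$, (\ref{eq:dec}) gives
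\begin{align}
\din m&\lesssim I(\Win m;D_m,\Theta|\Wout m)+I(E_m;X_{\rm R}|\Theta)\nonumber\\
&\le I(F_m;G,\Theta)+I(E_m';X_{\rm R}|\Theta).\label{eq:copy}
\end{align}
Two facts are used in the second line. First, the conditional law of $(W,\Theta)$ given the channels depends only on the links into the relay and into $\cQ$. Thus $D_m$ can be replaced by $G^{\cL_m}$. Second, $X_{\rm R}$ is a function of $Y_{\rm R}$ and the channels. Thus $(E_m,X_{\rm R},\Theta)$ and $(E_m',X_{\rm R},\Theta)$ have the same conditional law.

The messages are independent, and each belongs to exactly two of the $F_m$. The chain rule and (\ref{eq:theta}) then give
\begin{equation}\label{eq:shearer}
\sum_mI(F_m;G,\Theta)\le2I(W;G,\Theta)\lesssim2+2\sum_{j\in\cQ}\sigma_j .
\end{equation}

Order the users uniformly at random, and let $\cQ$ consist of the first $k$, where $0\le k<K$. Let $\phi_k$ be the average of $I(E_m';X_{\rm R}|\Theta)$ when $m$ is the next user. By the chain rule, $\sum_k\phi_k\le H(X_{\rm R})\lesssim N\beta$. Summing (\ref{eq:copy}) over $m\notin\cQ$, using (\ref{eq:shearer}) and averaging, we get $d(1-k/K)\lesssim2+2k\bar\sigma+K\phi_k$. Equivalently,
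\begin{equation}
K\phi_k\gtrsim d-2-k\rho,\qquad\text{where }\rho=2\bar\sigma+\frac dK .
\end{equation}
Since $\phi_k\ge0$ and $K\rho\ge d-2$, it follows that
\begin{equation}
KN\beta\gtrsim\int_0^K\max\{d-2-x\rho,0\}\,dx=\frac{(d-2)^2}{2\rho}.
\end{equation}
Therefore $(d-2)^2\lesssim2KN\beta\rho\le\frac K4(\rho+2N\beta)^2$. By (\ref{eq:sigma}), $\rho+2N\beta\lesssim2\Delta+5d/K$. Hence $d-2\lesssim\sqrt K\,(\Delta+\frac{5d}{2K})$, which is the left inequality of (\ref{eq:large}).

\subsection{Achievability}

\subsubsection{Phase One (Multiple Access)}
Users $1,\dots,M$ are destinations, and the other $N+1$ users are sources. Fix $L\ge1$. Each destination $j$ is assigned $q^\kappa$ groups of $L$ slots. In slot $l$ of a group, one fixed source sends $u_l$ and the other $N$ send a vector ${\bf s}_l$. All these symbols are meant for $j$. They are independent except for the single constraint $\sum_lu_l=0$, so a group carries $(N+1)L-1$ symbols.

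The relay receives ${\bf y}^{(l)}={\bf H}_l{\bf s}_l+{\bf h}_lu_l$. Destination $m$ receives
\begin{equation}\label{eq:gamma}
w_{m,l}={\bf a}_{m,l}^T{\bf s}_l+b_{m,l}u_l={\bf a}_{m,l}^T{\bf H}_l^{-1}{\bf y}^{(l)}+\gamma_{m,l}u_l,
\end{equation}
where ${\bf a}_{m,l}$ and $b_{m,l}$ are its channel coefficients and $\gamma_{m,l}=b_{m,l}-{\bf a}_{m,l}^T{\bf H}_l^{-1}{\bf h}_l$ is almost surely nonzero. Because the $u_l$ sum to zero, it can compute
\begin{equation}
\sum_l\frac{w_{m,l}}{\gamma_{m,l}}=\sum_l({\bf c}_m^{(l)})^T{\bf y}^{(l)},\qquad({\bf c}_m^{(l)})^T=\frac{{\bf a}_{m,l}^T{\bf H}_l^{-1}}{\gamma_{m,l}} .
\end{equation}
Given the channels into the relay, the map $({\bf a}_{m,l},b_{m,l})\mapsto({\bf c}_m^{(l)},\gamma_{m,l})$ is a diffeomorphism where $\gamma_{m,l}\ne0$. The vectors ${\bf c}_m^{(l)}$ are thus conditionally independent with densities, so they have a joint density.

\subsubsection{Phase Two and Decoding}
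Lemma \ref{lem:bc} delivers $({\bf y}^{(1)},\dots,{\bf y}^{(L)})$ to destination $j$ for each of its groups. The destination finds $u_l$ from (\ref{eq:gamma}) and then finds ${\bf s}_l$. Noise is handled as in Section IV-B. As $q\to\infty$, we obtain
\begin{equation}
\dsum\ge\frac{M((N+1)L-1)}{ML+(NL-1)L}\ge N+1-\frac1L-\frac{(N+1)(NL-1)}M .
\end{equation}
The choice $L=\lceil\sqrt{M/(N(N+1))}\,\rceil$ gives the right inequality of (\ref{eq:large}). Together with $\dsum\le N+1$, the two inequalities imply the remaining claims of Theorem \ref{thm:large}.

Combining the two schemes shows that the upper bound of Theorem \ref{thm:main} is asymptotically tight, uniformly in $N$.

\begin{corollary}\label{cor:unif}
For $1\le N\le K-2$, $\;\dsum\ge\big(1-\frac5{\sqrt K}\big)\frac{K(N+1)}{K+N}$.
\end{corollary}
\textit{Proof:} The ratio of the two sides of (\ref{eq:main}) is at least $1-\frac1{N+1}$, which suffices if $N+1\ge\sqrt K$. Otherwise $K>4$ and $M\ge K/2$, and (\ref{eq:large}) gives $\dsum\ge(N+1)\big(1-\frac{2\sqrt2+2}{\sqrt K}\big)$.

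\textit{Remark 3 (No rational formula):} A nonzero rational function of $K$ behaves like an integer power of $K$. For each fixed $N\ge2$, Theorem \ref{thm:large} therefore rules out any rational formula for $\dsum$ that holds for all large $K$. For $N=1$, it gives the limit $2$ but only an upper bound on the distance from that limit.

\section{Extension to Distributed Relays}

Suppose that the $N$ antennas are divided among several relays. The relays have global channel knowledge and follow a common half-duplex schedule, but they do not share their observations.

\begin{corollary}\label{cor:dist}
For every such division, the bounds (\ref{eq:main}), Theorems \ref{thm:thr} and \ref{thm:large}, and Corollary \ref{cor:unif} remain valid. In particular, $N$ single-antenna relays achieve $K/2$ if and only if $N\ge K-1$.
\end{corollary}
\textit{Proof:} The upper bounds hold because merging the relays cannot reduce the capacity. In both schemes, antenna $a$ observes the $a$-th entry of every block of ${\bf y}_{j,b}$. Interpolation and shifts act entry by entry, so this antenna can compute the $a$-th entry of every block of ${\bf p}_j$ and ${\bf f}_r$. These entries are all that it has to send in the main part of Lemma \ref{lem:bc}. Each coefficient in the preliminary broadcast is sent by the antenna that holds it.

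For $K=3$, two single-antenna relays thus replace the three used in \cite{LH13}. For general $K$, the quadratic number of relays in \cite{LH15} is reduced to $K-1$, which is the minimum under a common schedule.

\section{Conclusion}

We determined the sum-DoF of the fully-connected Y channel to within less than one for every number of users and relay antennas, and exactly when the relay must decode. We showed that $K-1$ antennas, co-located or distributed, are necessary and sufficient for $K/2$, and that $N$ antennas support $N+1$ DoF in the limit of many users. The exact sum-DoF for $N\le K-2$ with an unconstrained relay remains open, as does the constant in the $K^{-1/2}$ term.

\appendices

\section{Proof of Lemma \ref{lem:basic}}
No transmitter reacts to the signal $y_m$ received by user $m$. Its noise is therefore independent of $W$ and of the noiseless part of $y_m$. As in (R3), $I(W;y_m|U_m,\Wout m)\simeq0$, and Fano's inequality gives the first part of (\ref{eq:dec}).

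Given $Y_{\rm R}$, the input of the relay is known, so $U_m$ and $D_m$ determine each other. With (R3), this gives the second part of (\ref{eq:dec}). It also gives $H(D_m|V,F_m)\simeq H(U_m|Y_{\rm R},F_m)\le H(U_m|F_m)$. Next,
\begin{equation}
H(U_m|F_m)=H(U_m|\Wout m)-I(\Win m;U_m|\Wout m)\lesssim1-\tau_m-\din m,
\end{equation}
which proves (\ref{eq:iota}).

Finally, $X_m$ and $W_{-m}$ determine $V$, $D_k$ and $\Wout k$ for every $k\neq m$. By (\ref{eq:dec}), $H(W_{k,m}|X_m,W_{-m})\simeq0$ for all $k$. Since $X_m$ is a function of $\Wout m$ given the channels, (\ref{eq:tx}) follows.

\section{Proof of Lemma \ref{lem:elim}}
We first show that the entropy of generic linear observations does not depend on the law of their coefficients. The argument is a slot-by-slot version of the aligned image sets method of Davoodi and Jafar \cite{DJ}.

A \textit{family} is a collection of at most $N+1$ forms per slot. Each form is a rounded sum $\lfloor\sum_{i\in\cS}c_ix_i[t]\rfloor$ with a specified slot $t$ and support $\cS\subseteq\cS_t$. All coefficients are independent of each other and of $W$, and their moduli and densities are bounded by a fixed constant.

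\begin{lemma}\label{lem:ais}
If two families $\mathcal{O}$ and $\mathcal{O}'$ have the same slots and supports, then $H(\mathcal{O}|\Omega)\simeq H(\mathcal{O}'|\Omega)$ for every set $\Omega$ of messages. The error is uniform over the laws of the coefficients.
\end{lemma}

\textit{Proof:} Write $\mathsf{H}$ for ordinary, unnormalized entropy. Let ${\bf x}$ be a random vector with finitely many values, let ${\bf a}$ be a fixed bounded vector, and let ${\bf c}$ be a coefficient vector as above, independent of ${\bf x}$. Put $O=\lfloor{\bf a}^T{\bf x}\rfloor$ and $O'=\lfloor{\bf c}^T{\bf x}\rfloor$. We claim that for every $\epsilon>0$,
\begin{equation}\label{eq:single}
\mathsf{H}(O)\le\mathsf{H}(O'|{\bf c})+\epsilon\,\mathbb{E}\log(1+|O|)+C_\epsilon ,
\end{equation}
where $C_\epsilon$ depends only on $\epsilon$, $K$ and the fixed bounds.

For each value $u$ of $O$, draw $\varphi(u)$ from the law of ${\bf x}$ given $O=u$, independently of $(O,{\bf c})$. We may take ${\bf x}=\varphi(O)$. Then
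\begin{equation}
\mathsf{H}(O'|{\bf c})\ge\mathsf{H}(O'|{\bf c},\varphi)=\mathsf{H}(O)-\mathsf{H}(O|O',{\bf c},\varphi).
\end{equation}
Say that $u$ and $v$ \textit{collide} if $\lfloor{\bf c}^T\varphi(u)\rfloor=\lfloor{\bf c}^T\varphi(v)\rfloor$. Let $\xi=\|\varphi(u)-\varphi(v)\|_\infty$. Since ${\bf a}$ is bounded, $|u-v|\le C(1+\xi)$. Since the entries of ${\bf c}$ are independent with bounded densities, the collision probability given $\varphi$ is at most $\min\{1,C\xi^{-2}\}\le C'(1+|u-v|)^{-2}$.

Let $w(v)=(1+|v|)^{-\epsilon}$, and let $\Sigma$ be the sum of $w(v)$ over all $v$ that collide with $O$. Then
\begin{equation}
\mathbb{E}[\Sigma\,|\,O=u,\varphi]\le C'\sum_{v}\frac{(1+|v|)^{-\epsilon}}{(1+|u-v|)^{2}}\le2C'\sum_{v\in\mathbb{Z}[\sqrt{-1}]}(1+|v|)^{-2-\epsilon}<\infty .
\end{equation}
Given $(O',{\bf c},\varphi)$, the weights $w(v)/\Sigma$ form a distribution on the possible values of $O$. Hence $\mathsf{H}(O|O',{\bf c},\varphi)\le\mathbb{E}\log(\Sigma/w(O))$, and Jensen's inequality gives (\ref{eq:single}).

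Now take the coefficients of the two families to be independent, and replace the forms of $\mathcal{O}$ by those of $\mathcal{O}'$ one at a time. At each step, apply (\ref{eq:single}) conditionally on $\Omega$, on the other forms and their coefficients, and on the coefficients ${\bf a}$ being replaced. The new coefficients are independent of these variables and of the inputs, because the users have no CSIT. By the power constraint and Jensen's inequality, the unnormalized entropy falls in total by at most $(N+1)n(\epsilon\log P+C_\epsilon')$. Since $\epsilon$ is arbitrary and the two families play symmetric roles, the lemma follows.

We return to Lemma \ref{lem:elim}. Let $V^-$ be defined like $V$, but with the input of user $m$ deleted. Let $\tilde V$ equal $V$ outside $\cT_m$, and for $t\in\cA\cap\cT_m$ let
\begin{equation}
\tilde V[t]=\Big\lfloor\sum_{i\in\cS_t\setminus\{m\}}\Big({\bf h}_{{\rm R},i}[t]-\frac{g_i[t]}{g_m[t]}{\bf h}_{{\rm R},m}[t]\Big)x_i[t]\Big\rfloor .
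\end{equation}
By (R2), $V$ and $G^{\cT_m}$ determine $\tilde V$.

Condition on $g_i[t]$ and ${\bf h}_{{\rm R},m}[t]$ for all $i$ and all $t\in\cT_m$. The coefficients of $\tilde V$ are then independent, bounded translates of channel coefficients. Thus $(\tilde V,G^{\cL_m})$ and $(V^-,D_m)$ are families with the same slots and supports, and so are $\tilde V$ and $V^-$. Lemma \ref{lem:ais}, with $\Omega$ empty or equal to $\Win m$, and the chain rule give
\begin{align}
H(\Win m|\tilde V,G^{\cL_m})&\simeq H(\Win m|V^-,D_m)\simeq H(\Win m|V,D_m,\Wout m)\simeq0,\label{eq:e1}\\
H(G^{\cL_m}|\tilde V,\Win m)&\simeq H(D_m|V^-,\Win m)\simeq H(D_m|V,F_m).\label{eq:e2}
\end{align}
Here we used that $(V^-,D_m,\Win m)$ is independent of $\Wout m$, and that $V$ and $V^-$ determine each other given $\Wout m$. The last step of (\ref{eq:e1}) is (\ref{eq:dec}).

Applying (\ref{eq:e1}) to every user shows that $H(W|V,G)\simeq0$. Therefore
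\begin{equation}
H(W|V,\Win m)\simeq H(G|V,\Win m)\lesssim\tau_m+H(G^{\cL_m}|G^{\cT_m},V,\Win m)\lesssim\tau_m+H(G^{\cL_m}|\tilde V,\Win m),
\end{equation}
and (\ref{eq:e2}) completes the proof.

\end{document}
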